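\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\F}{\mathbb F}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
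\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}

\title[Geometric limits of cyclic subgroups]{Geometric limits of cyclic subgroups\\ in linear Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an open subgroup of a real linear algebraic group, and give the
set of its closed subgroups the Chabauty topology. A closed abelian
subgroup has the form $H\cong\R^a\times\Z^b\times\comp(H)$ with $\comp(H)$
compact; put $\rk H=a+b$. A hull of $g\in G$ is the group generated by
$g$, the one-parameter group through its split part, and a maximal compact
torus of its centralizer. It is shown that $H$ is a limit of discrete
infinite cyclic subgroups if and only if $\comp(H)$ is topologically
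generated by $a$ elements and $H$ lies in a limit $B$ of noncompact hulls
such that $B/HB_0$ is generated by $\rk B-\rk H$ elements. Limits of
finite cyclic subgroups obey a similar criterion. If $G$ is connected and
semisimple without compact factors, with maximal compact subgroup $K$,
then the largest rank of a discrete limit of cyclic groups is
$\min\{\rank G,\,1+\rank K\}$. For the groups of real rank one, including
$\mathrm{Sp}(n,1)$ and $F_4^{-20}$, all limits are determined explicitly.
In particular, a torsion-free discrete parabolic subgroup of the connected
isometry group of a real, complex, quaternionic or octonionic hyperbolic
space is such a limit exactly when it is abelian, its rotational parts lie
in a torus, and its rank does not exceed the complex rank of the isometry
group of the subspace which they fix.
\end{abstract}

\maketitle

\section{Preface}

A cyclic group has one generator, but a limit of cyclic groups may need
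several. The best known instance comes from hyperbolic $3$-space. A screw
motion with a short translation length and a distant axis can have two
powers which, seen from a fixed point, look like independent translations
of a horosphere. In the limit the tube around a short geodesic opens into
a cusp, and $\Z$ has become $\Z^2$. We ask which closed subgroups of a
linear Lie group can be reached in this way.

\medskip

The problem turns out to have a Lie-theoretic part and an arithmetic part.
A cyclic group winds around an abelian Lie group, which we call its hull,
and the hulls degenerate without changing their dimension. The arithmetic
part is to decide what the cyclic groups can converge to inside a given
limit of hulls. We settle it in general. There are exactly two
obstructions, both bound a number of generators, and Pontryagin duality
derives the second from the first. The second one can distinguish a group
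from its double cover.

\medskip

In real rank one we also carry out the Lie-theoretic part and obtain a
classification which reads the same for all four families of hyperbolic
spaces. In higher rank we do not list the limits of hulls, but we find the
exact number of independent translations into which one generator can
split. The results, announced in the Abstract, are collected as Main
Theorems A and B in Sections \ref{s:suff} and \ref{s:rankone}.

\section{Preliminaries}

\subsection{Notation and definitions}

Throughout, $G\subseteq\GL_\nu(\R)$ is an open subgroup of the group of
real points of a linear algebraic group. Every connected semisimple linear
group is of this kind. Lie algebras are denoted by the corresponding
German letters, and identity components by a subscript $0$. A
\emph{torus} is always compact. For the structure theory of semisimple
groups we refer to \cite{Knapp}.

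The set $\Sub(G)$ of closed subgroups is compact and metrizable in the
\emph{Chabauty topology}. One has $H_j\to H$ if and only if each $h\in H$
is a limit of elements $h_j\in H_j$, and every accumulation point of a
sequence $h_j\in H_j$ lies in $H$. Then $H$ is also called the
\emph{geometric limit} of the $H_j$. Limits of abelian groups are abelian.
We write $\cZ_0(G)$ for the set of finite cyclic subgroups and $\cZ_1(G)$
for the set of discrete infinite cyclic subgroups. The letter $\eps$
always stands for $0$ or $1$.

A closed abelian subgroup $H$ of $G$ is closed in its Zariski closure,
which is abelian and has finitely many components. Hence
\[
H\cong\R^a\times\Z^b\times\comp(H),
\]
where $\comp(H)$ is the largest compact subgroup. We put $a(H)=a$ and
$\rk H=a+b$. For a compact abelian Lie group $D$ let $d(D)$ be the least
number of topological generators. Thus $d(\{1\})=0$, and for $D\ne\{1\}$,
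in additive notation,
\begin{equation}\label{eq:d}
d(D)=\max\Big\{1,\ \max_{p\ \mathrm{prime}}\dim_{\F_p}D/pD\Big\}.
\end{equation}
The group $D$ is \emph{monothetic} if $d(D)\le1$, that is, if $D/D_0$ is
cyclic.

An element of $G$ or of $\f g$ is \emph{elliptic} if it generates a
relatively compact subgroup or one-parameter subgroup. By the real Jordan
decomposition, each $g\in G$ can be written uniquely as
\begin{equation}\label{eq:jordan}
g=e\exp X,
\end{equation}
where $e\in G$ is elliptic, $X\in\f g$ has only real eigenvalues, and $e$
commutes with $X$. We call $e$ the \emph{elliptic part} and $\exp X$ the
\emph{split part} of $g$. A matrix commuting with $g$ commutes with $e$
and $X$. There is a corresponding additive decomposition in $\f g$.

\begin{defn}
Let $g$ be as in \eqref{eq:jordan}, and let $T$ be a maximal torus of the
centralizer of $g$ in $G$. The group $B=\langle e\rangle\,T\exp(\R X)$ is
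called a \emph{hull} of $g$. It has \emph{type} $0$ if $X=0$ and
\emph{type} $1$ otherwise. The set of hulls of type $\eps$ is denoted by
$\cH_\eps(G)$.
\end{defn}

\begin{rem}\label{r:hull}
The maximality of $T$ has two immediate consequences.
\begin{enumerate}
\item The closure of $\langle e\rangle T$ has identity component $T$. So
$\langle e\rangle T$ is compact and monothetic, and
$B\cong\R^\eps\times\langle e\rangle T$ is closed and abelian. Moreover
$B=\langle g\rangle B_0$, and $B/\overline{\langle g\rangle}$ is compact.
\item Every torus of $G$ which centralizes $B$ is contained in $B$.
\end{enumerate}
\end{rem}

\subsection{Examples and earlier results}

\begin{example}\label{e:HH}
Let $D$ be a monothetic compact Lie group. Then $\R\times D$ is a limit of
its own discrete infinite cyclic subgroups. This is contained in
\cite[Main Theorem A]{HH}, where Hamrouni and Hofmann determine all locally
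compact groups with this property. Further,
$D\cong(\R/\Z)^s\times\Z/l$ is a limit of its finite cyclic subgroups
$\Z/p_1\times\dots\times\Z/p_s\times\Z/l$, the $p_i$ being distinct large
primes.
\end{example}

\begin{example}
J{\o}rgensen \cite{Jor} found cyclic loxodromic subgroups of $\PSL_2(\C)$
converging to a parabolic group $\Z^2$. The spaces of limits in
$\PSL_2(\R)$ and $\PSL_2(\C)$ were described by Baik and Clavier
\cite{BC1,BC2}. Maloni and Pozzetti \cite{MP} constructed discrete limits
of cyclic loxodromic groups of rank $n$ in $\mathrm{SU}(n,1)$ and of rank
$\lfloor (n+1)/2\rfloor$ in $\SO_0(n,1)$, and showed that no larger rank
occurs in these groups.
\end{example}

The next two examples show that the rank is not the only obstruction.

\begin{example}\label{e:SL2}
A discrete group $H\cong\Z^2$ of unipotent matrices in $\SL_2(\C)$ is not
a limit of cyclic subgroups.
\end{example}

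\begin{proof}
Suppose that $Z_j\to H$ with $Z_j$ cyclic, and approximate a basis
$h_1,h_2$ of $H$ by elements of $Z_j$. Among two elements of a cyclic
group and their product, one is a square. So along a subsequence there are
$y_j\in Z_j$ with $y_j^2\to h\in\{h_1,h_2,h_1h_2\}$. Now
$(\tr y_j)y_j=y_j^2+1$ and $(\tr y_j)^2\to4$. Hence $(y_j)$ is bounded,
and $h$ is a square in $H$, which is false.
\end{proof}

\begin{example}\label{e:screw}
Regard the motions of $\R^5$ as elements of $\SO_0(6,1)$. Let $H\cong\Z^3$
be generated by the translations by $e_1$ and $e_2$, and by the product
$h$ of the translation by $e_3$ with a rotation of the plane
$\R e_4+\R e_5$ through an angle $\vartheta\in(0,\pi)$. Then $H$ is not a
limit of cyclic loxodromic groups.
\end{example}

\begin{proof}
Suppose that $Z_j\to H$ and $Z_j\ni h_j\to h$. The simple eigenvalues
$e^{\pm i\vartheta}$ of $h$ belong to a spacelike plane. The nearby
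eigenvalues of $h_j$ belong to a nearby plane, which $Z_j$ rotates. After
conjugation by elements tending to $1$ we have
$Z_j\subseteq\SO_0(4,1)\times\SO(2)$. The projections to $\SO_0(4,1)$ then
converge to a discrete group $\Z^3$, against the bound just quoted.
\end{proof}

Theorem 3 of \cite{MP} (we refer to the arXiv version) states that every
torsion-free discrete abelian subgroup of $\SO_0(n,1)$ of rank at most
$\lfloor (n+1)/2\rfloor$ is a limit of cyclic loxodromic groups. We shall
recover this for groups of translations. By Example \ref{e:screw},
further conditions are needed when rotations are present. General Lie
groups, including those of higher rank, are left to future work in
\cite{MP}, and we know of no later treatment of the following problem.

\begin{ques}
Which closed subgroups of $G$ belong to $\overline{\cZ_1(G)}$, and which
to $\overline{\cZ_0(G)}$? How large can their rank be?
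\end{ques}

\section{The class of limits of hulls}

Unlike cyclic groups, hulls keep their dimension in the limit. For the
conjugates of one algebraic subgroup this is familiar from \cite{CDW}. In
our situation it follows from a uniform statement on logarithms.

\begin{lem}\label{l:log}
There is a $\delta\in(0,\pi)$ with the following property. Let $\Omega$ be
the open set of elements of $G$ all of whose eigenvalues have argument in
$(-\delta,\delta)$. Then for every hull $B$ the principal logarithm maps
$B\cap\Omega$ into $\f b$.
\end{lem}

\begin{proof}
Each elliptic element is conjugate in $G$ into a fixed maximal compact
subgroup $K$. For a $K$-invariant scalar product, the elements of
$K\cap\Omega$ are within $\delta$ of $1$ in operator norm. Thus for small
$\delta$ all elliptic elements of $\Omega$ have their logarithm in $\f g$.
Let $b=c\exp(tX)\in B\cap\Omega$ with $c\in\comp(B)$. Then $c\in\Omega$
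and $\log b=\log c+tX$. The elliptic element $\log c\in\f g$ is a
polynomial in $c$, and so lies in $\f b$ by Remark \ref{r:hull}(2).
\end{proof}

For the rest of this section let $B_j\in\cH_\eps(G)$ converge to $B$, and
put $C=\comp(B)$ and $m=\rk B$.

\begin{prop}\label{p:limit}
The Lie algebras $\f b_j$ converge to $\f b$, and $B\cong\R^m\times C$.
The elliptic parts of the elements of $B$ lie in $C$, and those of the
elements of $B_0$ lie in $C_0$.
\end{prop}

\begin{proof}
Let $\f b'$ be the limit of a subsequence of $(\f b_j)$ in a Grassmannian.
Clearly $\f b'\subseteq\f b$. Lemma \ref{l:log} gives
$\log(B\cap\Omega)\subseteq\f b'$, whence $\f b'=\f b$. Every element of
$B$ has a positive power in $\Omega$, and this power lies in $B_0$. So
$B/B_0$ is a finitely generated abelian torsion group, and
$B\cong\R^m\times C$.

Since $B=B_0C$, it remains to show that the elliptic part $E$ of any
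$Y\in\f b$ lies in $\f b$. Choose $Y_j\in\f b_j$ with $Y_j\to Y$. We have
$\f g=\ker(\ad E)\oplus[E,\f g]$, and $\ad Y$ is invertible on the second
summand. So the map $G\times\ker(\ad E)\to\f g$, $(x,W)\mapsto\Ad(x)W$, is
a submersion at $(1,Y)$. Thus $Y_j=\Ad(x_j)W_j$, where $x_j\to1$,
$W_j\to Y$ and $[W_j,E]=0$. For large $j$ the spectra of $W_j$ on the
various eigenspaces of $E$ are disjoint, so that every matrix commuting
with $W_j$ commutes with $E$. Hence $\Ad(x_j)E$ centralizes $B_j$, and it
lies in $\f b_j$ by Remark \ref{r:hull}(2). In the limit, $E\in\f b$.
\end{proof}

The next proposition says that $B$ covers an open subgroup of $B_j$, as a
plane covers a long cylinder. It moves our problem into the single abelian
group $B$.

\begin{prop}\label{p:cover}
For large $j$ there are continuous homomorphisms $\phi_j\colon B\to B_j$
which are local isomorphisms and converge to the inclusion of $B$,
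uniformly on compact sets. With $\Delta_j=\ker\phi_j$ the following hold.
\begin{itemize}
\item[\rm(a)] A given compact subset of $B$ contains no nontrivial element
of $\Delta_j$ for large $j$. Moreover $\Delta_j\cong\Z^{m-\eps}$, and
$B/\Delta_jB_0$ is cyclic.
\item[\rm(b)] If $Z_j\in\Sub(B_j)$ and $Z_j\to H$, then
$\phi_j^{-1}(Z_j)\to H$.
\item[\rm(c)] If $\Delta_j\subseteq L_j\in\Sub(B)$ and $L_j\to H$, then
$\phi_j(L_j)\cong L_j/\Delta_j$ is closed and $\phi_j(L_j)\to H$.
\item[\rm(d)] There are $x_j\to1$ in $G$ with
$C\subseteq x_jB_jx_j^{-1}$ for large $j$.
\end{itemize}
\end{prop}

\begin{proof}
Let $b_1,\dots,b_s$ generate $B$ modulo $B_0$. The epimorphism
\[
\pi\colon\f b\times\Z^s\to B,\qquad
\pi(Y,z)=\exp(Y)\,b_1^{z_1}\cdots b_s^{z_s},
\]
has a discrete kernel. Let $(r_l)$ be a basis of this kernel; it is
linearly independent in $\f b\times\R^s$. Choose elements of $B_j$
converging to the $b_i$, and linear maps $\f b\to\f b_j$ converging to the
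inclusion. The same formula then defines homomorphisms
$\pi_j\colon\f b\times\Z^s\to B_j$ converging to $\pi$. By Lemma
\ref{l:log} the vectors $\log\pi_j(r_l)$ lie in $\f b_j$ and tend to $0$.
So there are linear maps $\mu_j\colon\f b\times\R^s\to\f b_j$ with
$\mu_j\to0$ and $\mu_j(r_l)=\log\pi_j(r_l)$. The homomorphism
$\pi_j\cdot\exp(-\mu_j)$ kills $\ker\pi$ and thus equals $\phi_j\circ\pi$
for some $\phi_j$. The $\phi_j$ and their differentials converge to the
inclusions. As $\dim\f b_j=\dim\f b$ for large $j$, the differentials are
eventually isomorphisms with bounded inverses.

We note that along any subsequence
\begin{equation}\label{eq:lift}
B_j\ni y_j\to y\quad\text{implies}\quad
y_j=\phi_j(y_j')\ \text{for large $j$, with}\ B\ni y_j'\to y.
\end{equation}
Indeed $y\in B$, and $\phi_j(y)^{-1}y_j=\exp Y_j$ with $\f b_j\ni Y_j\to0$
by Lemma \ref{l:log}. Take $y_j'=y\exp((d\phi_j)^{-1}Y_j)$.

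(a) If elements $k_j\in\Delta_j$ converge to $k$ along a subsequence, then
$k=\lim\phi_j(k_j)=1$. So $k_j=\exp Y_j$ with $\f b\ni Y_j\to0$, and
$\exp(d\phi_jY_j)=1$ forces $Y_j=0$ eventually. This is the first
assertion. In particular $\Delta_j\cap C=\{1\}$, so $\Delta_j$ is
isomorphic to a discrete subgroup of $\R^m$. The group $B/\Delta_j$ is
isomorphic to an open subgroup of $B_j$. It therefore has rank $\eps$ and
a cyclic component group, which gives the remaining assertions.

(b) and (c) follow from \eqref{eq:lift} and the locally uniform convergence
of the open maps $\phi_j$, by the sequential description of geometric
limits.

(d) Choose a finite subgroup $F\subseteq C$ on which the weights of $C$ in
$\C^\nu$ remain distinct. As $H^1(F,\f g)=0$, Weil's rigidity theorem
\cite{Weil} says that homomorphisms $F\to G$ near the inclusion are
conjugate to it by elements near $1$. So there are $x_j\to1$ such that
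$\psi_j=x_j\phi_j(\cdot)x_j^{-1}$ is the identity on $F$. Then $\psi_j(C)$
preserves each weight space of $C$. On the space of weight $\chi$, the
representations $\chi^{-1}\psi_j$ of $C$ converge uniformly to the trivial
one, and hence are eventually trivial. Thus $\psi_j$ is the identity on
$C$.
\end{proof}

\section{Necessary conditions}

\subsection{Counting generators}

When we work inside a group $\R^m\times C$, with $C$ a compact abelian Lie
group, we write it additively and denote the projection to $\R^m$ by
$x\mapsto\bar x$.

\begin{lem}\label{l:count}
Let discrete subgroups $L_j$ of $\R^m\times C$ converge to $H$, and assume
that $d(L_j\cap C)\le t$ for all $j$. Then $d(\comp(H))\le a(H)+t$.
\end{lem}

\begin{proof}
Put $a=a(H)$ and $D=\comp(H)=H\cap C$. Take $k=a+t+1$ elements
$x_1,\dots,x_k\in D$ and choose $x_{i,j}\in L_j$ converging to $x_i$. Let
$W_j$ be the real span of $\bar x_{1,j},\dots,\bar x_{k,j}$. These vectors
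tend to $0$, so the group they generate is $\delta_j$-dense in $W_j$ with
$\delta_j\to0$. As $C$ is compact, every accumulation point of the
subspaces $W_j$ lies in the projection of $H$. Hence $\dim W_j\le a$ for
large $j$, and $L_j'=L_j\cap(W_j\times C)$ is generated by $a+t$ elements.
If $a+t=0$, this shows that $D$ is trivial.

Otherwise let $p$ be a prime. In $L_j'$ there is a relation
$\sum_in_ix_{i,j}=py_j$ with integers $0\le n_i<p$, not all zero. Here
$\bar y_j\to0$. Along a subsequence the $n_i$ are constant and
$y_j\to y\in D$, so that $\sum_in_ix_i\in pD$. Thus
$\dim_{\F_p}D/pD\le a+t$, and we conclude by \eqref{eq:d}.
\end{proof}

We shall use this lemma twice, the second time in the character group.
This is made possible by a theorem of Cornulier \cite[Theorem 1.1]{Cor}.

\begin{prop}\label{p:dual}
For a locally compact abelian group $B$, passing to annihilators is a
homeomorphism $\Sub(B)\to\Sub(\widehat B)$, $H\mapsto H^\perp$.
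\end{prop}

\subsection{The two obstructions}

\begin{thm}\label{th:nec}
Every $H\in\overline{\cZ_\eps(G)}$ is contained in a group
$B\in\overline{\cH_\eps(G)}$ such that
\begin{align}
d(\comp(H))&\le a(H)+1-\eps,\label{eq:I}\\
d(B/HB_0)&\le\rk B-\rk H.\label{eq:II}
\end{align}
\end{thm}

\begin{proof}
Let $Z_j=\langle g_j\rangle\to H$, and let $B_j$ be a hull of $g_j$. We
may assume that $B_j\to B\cong\R^m\times C$. By Proposition \ref{p:cover},
the discrete groups $L_j=\phi_j^{-1}(Z_j)$ converge to $H$, and the finite
group $L_j\cap C$ embeds in $Z_j$. Lemma \ref{l:count} with $t=1-\eps$
gives \eqref{eq:I}.

By Remark \ref{r:hull}(1) and since $\phi_j(B_0)=(B_j)_0$, the group
$B/L_j$ is compact and $L_jB_0=B$. So $L_j^\perp$ is discrete and meets
the finite group $F=B_0^\perp=\comp(\widehat B)$ trivially. Further,
$L_j^\perp\to H^\perp$ by Proposition \ref{p:dual}. We embed $\widehat B$
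as a closed subgroup in $\R^{\dim B}\times F$ and apply Lemma
\ref{l:count} with $t=0$:
\[
d(H^\perp\cap F)\le a(H^\perp).
\]
The group $H^\perp\cap F$ is dual, hence isomorphic, to the finite group
$B/HB_0$. The group $H^\perp$ is dual to $B/H$, which is the product of
$\R^{m-\rk H}$ and a compact group. So $a(H^\perp)=m-\rk H$, and
\eqref{eq:II} follows.
\end{proof}

\section{Sufficient conditions}\label{s:suff}

We now show that there are no other obstructions.

\begin{thm}\label{th:suff}
Let $B_j\in\cH_\eps(G)$ converge to $B$, and let $H$ be a closed subgroup
of $B$ satisfying \eqref{eq:I} and \eqref{eq:II}. Then $H$ is a limit of
groups from $\cZ_\eps(G)$, each contained in one of the $B_j$.
\end{thm}

\subsection{Reduction to lattices}

We write $B=\R^m\times C$ additively and put $r=m-\eps$. Call a subgroup
$\Lambda$ of $B$ \emph{admissible} if it is discrete and cocompact, is
generated by $r+1$ elements, and satisfies $\Lambda+B_0=B$.

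\begin{lem}\label{l:lattices}
The group $H$ of Theorem \ref{th:suff} is a limit of admissible subgroups.
\end{lem}

\begin{proof}
Write $H=R_1\oplus\dots\oplus R_a\oplus\Gamma\oplus D$ with $R_i\cong\R$,
$\Gamma\cong\Z^b$ and $D$ compact, and put $k=a+b$. By \eqref{eq:I} we
have $D=D'+D_1+\dots+D_a$ with monothetic summands, where $D'=0$ if
$\eps=1$. Example \ref{e:HH} provides finite cyclic subgroups $F_j$ of
$D'$ converging to $D'$, and discrete infinite cyclic subgroups $Z_{i,j}$
of $R_i\oplus D_i$ converging to $R_i\oplus D_i$. The groups
\[
H_j=F_j+Z_{1,j}+\dots+Z_{a,j}+\Gamma
\]
are discrete and cocompact in $H$, are generated by $k+1-\eps$ elements,
and converge to $H$. In particular $H_j+B_0=H+B_0$ for large $j$.

Let $u_1,\dots,u_{m-k}$ be a basis of a complement in $\R^m$ to the span
of the projection of $H$. By \eqref{eq:II} there are
$c_1,\dots,c_{m-k}\in C$ generating $B$ modulo $H+B_0$. The groups
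$\Lambda_j=H_j+\sum_l\Z\,(ju_l,c_l)$ are admissible for large $j$. The
sets $\Lambda_j\setminus H_j$ leave every compact set, so
$\Lambda_j\to H$.
\end{proof}

It therefore suffices to approximate an admissible $\Lambda$. For a linear
map $\beta\colon\R^m\to\f b=\R^m\times\f c$ of norm less than $1$, the
formula
\[
\alpha_\beta(x)=x+\exp(\beta\bar x)
\]
defines an automorphism of $B$. It and its inverse tend to the identity as
$\beta\to0$.

\begin{lem}[First Key Lemma]\label{l:key1}
Let $\Lambda$ be admissible, let $\Delta_j$ be as in Proposition
\ref{p:cover}, and let $0<\eta<1$. For infinitely many $j$ there is a
$\beta$ with $\|\beta\|<\eta$ such that
$\alpha_\beta(\Delta_j)\subseteq\Lambda$ and
$\Lambda/\alpha_\beta(\Delta_j)$ is cyclic.
\end{lem}

This lemma implies Theorem \ref{th:suff}. Indeed, along a subsequence it
yields $\beta_j\to0$ such that $L_j=\alpha_{\beta_j}^{-1}(\Lambda)$
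contains $\Delta_j$ and $L_j/\Delta_j$ is cyclic, necessarily of rank
$m-r=\eps$. Since $L_j\to\Lambda$, Proposition \ref{p:cover}(c) shows that
the groups $\phi_j(L_j)\in\cZ_\eps(G)$ converge to $\Lambda$.

\subsection{Proof of the First Key Lemma}

We need a set of generators of $\Lambda$ which satisfies congruence
conditions and points in prescribed directions. Two elementary lemmas, both
of a classical kind, provide it.

\begin{lem}\label{l:basis}
Let $\lambda\colon\Z^{r+1}\to Q$ be an epimorphism onto a finite abelian
group, and let $\kappa_1,\dots,\kappa_r\in Q$ be such that
$Q/\langle\kappa_1,\dots,\kappa_r\rangle$ is cyclic. Then $\Z^{r+1}$ has a
basis $f_1,\dots,f_{r+1}$ with $\lambda(f_{i+1})=\kappa_i$ for $i\le r$.
\end{lem}

\begin{proof}
Put $q=|Q|$, choose $x_i\in\lambda^{-1}(\kappa_i)$, and let $p$ be a prime
dividing $q$. Modulo $p$, the $x_i$ and $\ker\lambda$ together span a
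subspace of dimension at least $r$. If the $x_i$ alone span a subspace of
dimension less than $r$, we can enlarge it by adding a suitable element of
$\ker\lambda$ to an $x_i$ which depends on the others. So the $x_i$ can be
chosen independent modulo $p$. By the Chinese remainder theorem in
$\ker\lambda$, this can be done for all $p\mid q$ at once. Then there is
an $x_0$ with $\det(x_0,\dots,x_r)\equiv1\pmod q$. As
$\SL_{r+1}(\Z)\to\SL_{r+1}(\Z/q)$ is onto, $(x_0,\dots,x_r)$ is congruent
modulo $q$ to a basis.
\end{proof}

\begin{lem}\label{l:flag}
Fix an ordered basis of $\Z^s$ and an integer $q\ge1$. The flags defined
by the bases congruent to it modulo $q$ are dense in the space of complete
flags of $\R^s$.
\end{lem}

\begin{proof}
It suffices to approximate a rational flag $\mathcal F'$. Take a nilpotent
integer matrix $J$ such that $\mathcal F'$ consists of the kernels of its
powers; then $\mathcal F'$ is the only $J$-invariant complete flag. For any
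flag $\mathcal F$, the Pl\"ucker coordinates of $\exp(tJ)\mathcal F$ are
polynomials in $t$. So this flag converges as $t\to\infty$, and the limit,
being $J$-invariant, is $\mathcal F'$. If $q\cdot s!$ divides $t$, then
$\exp(tJ)\in\SL_s(\Z)$ is congruent to $1$ modulo $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key1}]
The group $\Delta_j$ projects isomorphically onto a discrete subgroup of
rank $r$ of $\R^m$ whose nonzero vectors become uniformly long. By
Hermite's inequality it has a basis $k_{1,j},\dots,k_{r,j}$ such that
$\prod_i|\bar k_{i,j}|$ is at most a constant $\gamma_r$ times the volume
of the parallelepiped spanned by the $\bar k_{i,j}$. The $i$-th vector of
the dual basis in their span then has length at most
$\gamma_r/|\bar k_{i,j}|$, which tends to $0$. Consequently:
\begin{itemize}
\item[$(*)$] for any bounded family of vectors $Y_{i,j}\in\f b$ there are
linear maps $\beta_j'\colon\R^m\to\f b$ with $\beta'_j\to0$ and
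$\beta_j'\bar k_{i,j}=Y_{i,j}$.
\end{itemize}
Passing to a subsequence, we may assume that the class $\kappa_i$ of
$k_{i,j}$ in $Q=B/B_0$ does not depend on $j$, and that the span $F_{i,j}$
of $\bar k_{1,j},\dots,\bar k_{i,j}$ converges to a subspace $F_i$. Put
$q=|Q|$.

Choose an epimorphism $\sigma\colon\Z^{r+1}\to\Lambda$. It induces an
epimorphism onto $Q$ and a surjective linear map
$\bar\sigma\colon\R^{r+1}\to\R^m$. By Proposition \ref{p:cover}(a) and
Lemma \ref{l:basis}, there is a basis $f_1,\dots,f_{r+1}$ such that
$\sigma(f_{i+1})$ has class $\kappa_i$. This property depends only on the
basis modulo $q$. Some complete flag of $\R^{r+1}$ has its $i$-dimensional
member mapped isomorphically onto $F_i$ for all $i\le r$. By Lemma
\ref{l:flag} we can therefore arrange that the spaces
\[
E_i=\R\bar\sigma(f_1)+\dots+\R\bar\sigma(f_i),\qquad i\le r,
\]
have dimension $i$ and are as close to the $F_i$ as we wish. We fix the
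basis in such a way that for large $j$ there are orthogonal maps $\rho_j$
of $\R^m$ with $\|\rho_j-1\|<\eta/2$ and $\rho_jF_{i,j}=E_i$ for all $i$.

Since $\rho_j\bar k_{i,j}\in E_i$, rounding gives
$y_{i,j}\in q(\Z f_1+\dots+\Z f_i)$ such that
$\bar\sigma(y_{i,j})-\rho_j\bar k_{i,j}$ is bounded. Put
\begin{equation}\label{eq:shift}
z_{i,j}=y_{i,j}+f_{i+1},\qquad i=1,\dots,r.
\end{equation}
Then $f_1,z_{1,j},\dots,z_{r,j}$ is a basis of $\Z^{r+1}$, the transition
matrix being unitriangular. Also $\sigma(z_{i,j})$ has class $\kappa_i$.
Thus the elements $\sigma(z_{i,j})-(\rho_j\times\mathrm{id}_C)(k_{i,j})$
lie in a compact subset of $B_0$ and can be written as $\exp Y_{i,j}$ with
bounded $Y_{i,j}$. Take $\beta_j'$ from $(*)$ and set
$\beta=(\rho_j-1)+\beta_j'$. For large $j$ we have $\|\beta\|<\eta$ and
$\alpha_\beta(k_{i,j})=\sigma(z_{i,j})$. So
$\alpha_\beta(\Delta_j)\subseteq\Lambda$, and the quotient is generated by
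the class of $\sigma(f_1)$.
\end{proof}

The shift in \eqref{eq:shift} is the device by which Paz and Schnorr
\cite{PS} approximate integer lattices by lattices with cyclic factor
group. Theorem \ref{th:suff} is now proved, and together with Theorem
\ref{th:nec} it gives our first main result.

\begin{thmA}
Let $G$ be an open subgroup of a real linear algebraic group and
$\eps\in\{0,1\}$. A closed subgroup $H$ belongs to
$\overline{\cZ_\eps(G)}$ if and only if it is contained in a limit $B$ of
hulls of type $\eps$ such that
\[
d(\comp(H))\le a(H)+1-\eps\quad\text{and}\quad d(B/HB_0)\le\rk B-\rk H.
\]
\end{thmA}

In the complex general linear group the second obstruction disappears, and
it is enough to approximate generators.

\begin{cor}
A torsion-free discrete subgroup $H=\langle h_1,\dots,h_k\rangle$ of
$G=\GL_n(\C)$ belongs to $\overline{\cZ_1(G)}$ if and only if there are
nonelliptic $g_j\in G$ and integers $t_{i,j}$ with $g_j^{t_{i,j}}\to h_i$
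for all $i$.
\end{cor}

\begin{proof}
Necessity is clear. Conversely, $H$ lies in a limit $B$ of hulls $B_j$ of a
subsequence of the $g_j$, and it suffices to show that $B$ is connected.
By Proposition \ref{p:cover}(d) we may assume $\comp(B)\subseteq B_j$. Let
$c\in\comp(B)$ have spectral projections $P_l$. The torus
$\{\sum_lz_lP_l:|z_l|=1\}$ contains $c$ and centralizes $B_j$. So it lies
in all $B_j$, and hence in $B$.
\end{proof}

Next we determine the largest possible rank. By $\rank G$ we mean the
dimension of a Cartan subalgebra.

\begin{cor}\label{c:rank}
Let $G\ne\{1\}$ be a connected semisimple linear group without compact
factors, let $K$ be a maximal compact subgroup, and put
\[
\varrho=\min\{\rank G,\ 1+\rank K\}.
\]
Every limit $H$ of discrete cyclic subgroups has $\rk H\le\varrho$. For
each $k\le\varrho$ there is a discrete group $H\cong\Z^k$ in
$\overline{\cZ_1(G)}$.
\end{cor}

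\begin{proof}
A torus has dimension at most $\rank K$, and if its dimension is $\rank G$,
then its Lie algebra is its own centralizer. So hulls have dimension at
most $\varrho$, and Proposition \ref{p:limit} gives the bound.

Let $\f g=\f k\oplus\f p$ be the Cartan decomposition, with involution
$\theta$. Some torus of dimension $\varrho-1$ in $K$ fixes a nonzero
$X\in\f p$. Indeed, if $\rank K<\rank G$ a maximal torus does, and
otherwise we take the identity component of the kernel of a noncompact
root. Hence $\exp X$ has a hull of dimension $\varrho$. Let $\mathcal O$ be
the closure of the $G$-orbit of its Lie algebra in the Grassmannian, and
let $G=KAN$ be an Iwasawa decomposition. An orbit in projective space of a
one-parameter group whose generator has real eigenvalues converges to a
fixed point. Applying this along a chain of connected normal subgroups of
$AN$ with one-dimensional quotients, we find a point $\f b\in\mathcal O$
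fixed by $AN$. It is the Lie algebra of some
$B=\R^m\times C\in\overline{\cH_1(G)}$.

The connected group $AN$ normalizes, and therefore centralizes, the torus
$C_0$. Elliptic elements of $\f g$ centralizing $\f a$ lie in $\f k$. So
$\f c$ commutes with both $\f n$ and $\theta\f n$, which generate $\f g$.
Hence $C$ is finite and $m=\varrho$. By Proposition \ref{p:cover}(a), the
group $C\cong B/B_0$ has $m$ generators $c_1,\dots,c_m$. If
$u_1,\dots,u_m$ is a basis of $\R^m$, then
$H=\sum_{i\le k}\Z\,(u_i,c_i)$ satisfies \eqref{eq:I} and \eqref{eq:II}.
\end{proof}

For instance, if $n\ge3$, then $\varrho=\lfloor n/2\rfloor+1$ for
$\SL_n(\R)$ and $\varrho=n$ for $\SL_n(\C)$. For $\SO_0(n,1)$ and
$\mathrm{SU}(n,1)$ we recover the values of \cite{MP}. Listing all limits
of hulls in higher rank is akin to listing the limits of Cartan subgroups,
a problem studied in \cite{Hae,Lei}, and we do not attempt it.

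\section{Complement: Groups of real rank one}\label{s:rankone}

In this section $G$ is a connected simple linear group of real rank one,
other than $\SL_2(\R)$; the group $\PSL_2(\R)$ is allowed. Let $G=KAN$ be
an Iwasawa decomposition and $M$ the centralizer of $A$ in $K$. The
symmetric space $G/K$ is a hyperbolic space $\F H^n$. The group $M$ is
connected: it is trivial for $\PSL_2(\R)$, and otherwise $K/M$ is a simply
connected sphere.

Let $H$ be a closed abelian subgroup, and write its elements as
$h=e_h\exp X_h$. If all $X_h$ vanish, $H$ is compact. If some $X_h$ is not
nilpotent, $H$ is conjugate into $MA$ and has rank $1$; we call it
\emph{axial}. In the remaining case we call $H$ \emph{parabolic}. Then the
$X_h$ span an abelian subalgebra $\f u\ne0$ of nilpotent elements, and the
closure $S$ of $\{e_h:h\in H\}$ is a compact abelian group centralizing
$\f u$. We call $S$ the \emph{rotational part} of $H$. We have
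\[
H\subseteq S\times\exp\f u,\qquad \rk H=\dim\f u.
\]

Let $S$ be any compact subgroup centralizing a nonzero nilpotent element.
Its centralizer in $\f g$ is stable under a Cartan involution, and so has
the form
\[
\f z(S)=\f g_S\oplus\f m_S,
\]
where $\f g_S$ is a simple ideal of real rank one and $\f m_S$ belongs to a
compact connected group $M_S$. The connected group $G_S$ belonging to
$\f g_S$ has a finite center $Z(G_S)$. This center is cyclic, since every
adjoint simple group of real rank one has a cyclic fundamental group. The
quotient $G_S/Z(G_S)$ is the connected isometry group of the fixed point
set of $S$ in $G/K$, which is again a hyperbolic space.

In a simple algebra of real rank one, call a subalgebra \emph{of type} $1$
if it is a noncompact Cartan subalgebra, and \emph{of type} $0$ if it
belongs to a maximal torus of the adjoint group. Let $\ell_\eps(S)$ be the
dimension of the subalgebras of type $\eps$ in $\f g_S$:
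\[
\begin{array}{c|cccc}
\text{fixed set of }S&\R H^n&\C H^n&\HH H^n&\OO H^2\\ \hline
\ell_1(S)&\lfloor (n+1)/2\rfloor&n&n+1&4\\
\ell_0(S)&\lfloor n/2\rfloor&n&n+1&4
\end{array}
\]

\subsection{Necessity}

\begin{lem}\label{l:cartan}
Assume that $S$ lies in a torus of $G$. Let $\f h\subseteq\f g_S$ be of
type $\eps$, and let $T_S$ be a maximal torus of $M_S$. Then
$\exp(\f h)T_S$ is a hull of type $\eps$ containing $S$ and $Z(G_S)$.
\end{lem}

\begin{proof}
A maximal torus of $G$ containing $S$ lies in $G_SM_S$. So $S$ is central
in this group, and $S\subseteq Z(G_S)T_S$. If $\eps=0$, then
$\exp(\f h)T_S$ is a maximal torus of $G_SM_S$, hence of $G$. It is a hull
of $1$, and $Z(G_S)\subseteq\exp\f h$. Let $\eps=1$. Since $\f z(S)$
contains the centralizer of a torus, it has the same rank as $\f g$. So
$\f h\oplus\f t_S$ is a noncompact Cartan subalgebra of $\f g$, and
$\exp(\f h)T_S$ is conjugate to $T_MA$ for a maximal torus $T_M$ of $M$.
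The latter is a hull of any nontrivial element of $A$. As $M$ is
connected, it is its own centralizer, and the assertion follows.
\end{proof}

\begin{lem}\label{l:bound}
Let $B\in\overline{\cH_\eps(G)}$, and let $S$ be a compact subgroup of $B$
centralizing a nonzero nilpotent element. Then $S$ lies in a torus of $G$,
and $\rk B\le\ell_\eps(S)$. If equality holds, then $Z(G_S)\subseteq B$
and $\comp(B)_0\subseteq M_S$.
\end{lem}

\begin{proof}
By Proposition \ref{p:cover}(d), $B$ is a limit of hulls containing $S$.
Consider one of them, say the hull $B'=\langle e\rangle T\exp(\R X)$ of
$g$. The monothetic group $\comp(B')$ lies in a torus, because $K$ is
connected. This torus contains $S$ and therefore lies in $G_SM_S$. Also
$X\in\f g_S$, since $X\in\f z(S)$ has real eigenvalues. Thus $g=g'g''$ with
$g'\in G_S$ and $g''\in M_S$.

The projections $\f t_1$ and $\f t_2$ of $\f t$ to $\f g_S$ and $\f m_S$
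consist of commuting elliptic elements fixed by $\Ad g$. By maximality,
$\f t=\f t_1\oplus\f t_2$. Since the centralizer of $g''$ in $M_S$ has full
rank, $\f t_2$ belongs to a maximal torus of $M_S$. We claim that
\[
\dim(\f t_1+\R X)\le\ell_\eps(S),
\]
and that equality implies $Z(G_S)\subseteq T$. For $\eps=0$ this follows
from Lemma \ref{l:cartan}. For $\eps=1$ the centralizer of $\f t_1$ in
$\f g_S$ is reductive and noncompact, so it contains a real diagonalizable
$X'\ne0$. Then $\f t_1\oplus\R X'$ lies in a subalgebra of type $1$. If it
equals that subalgebra, Lemma \ref{l:cartan} puts the finite group
$Z(G_S)$ into $T\exp(\R X')$, and hence into $T$.

In the limit, Proposition \ref{p:limit} gives $\f b=\f b_1\oplus\f b_2$
with $\f b_1\subseteq\f g_S$, $\f b_2\subseteq\f m_S$ and
$\dim\f b_1\le\ell_\eps(S)$. As $\f b_2$ is contained in the Lie algebra of
$\comp(B)$, we get $\rk B\le\dim\f b_1\le\ell_\eps(S)$. If
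$\rk B=\ell_\eps(S)$, then $\f b_2$ is the whole Lie algebra of $\comp(B)$,
and almost all of the approximating hulls contain $Z(G_S)$.
\end{proof}

\begin{thm}\label{th:nec1}
Let $H\in\overline{\cZ_\eps(G)}$ be parabolic with rotational part $S$.
Then
\begin{itemize}
\item[\rm(P1)] $S$ is contained in a torus of $G$,
\item[\rm(P2)] $\rk H\le\ell_\eps(S)$, and
\item[\rm(P3)] if $\rk H=\ell_\eps(S)$, then $Z(G_S)\subseteq SM_S$.
\end{itemize}
\end{thm}

\begin{proof}
Take $B$ from Theorem \ref{th:nec} and put $C=\comp(B)$. By Proposition
\ref{p:limit} we have $S\subseteq C$, so Lemma \ref{l:bound} gives (P1) and
(P2). If $\rk H=\ell_\eps(S)$, then $\rk B=\rk H$, and $B=HB_0$ by
\eqref{eq:II}. Taking elliptic parts we obtain $C=SC_0$. Lemma
\ref{l:bound} now yields $Z(G_S)\subseteq C\subseteq SM_S$.
\end{proof}

\subsection{Sufficiency}

\begin{thm}\label{th:suff1}
Let $H$ be a parabolic closed abelian subgroup satisfying \eqref{eq:I} and
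{\rm(P1)--(P3)}. Then $H\in\overline{\cZ_\eps(G)}$. If $\eps=1$, the
approximating groups can be chosen loxodromic.
\end{thm}

We derive this from a statement on Lie algebras. Let $\f s$ be simple of
real rank one, and let $\f n=\f s_\alpha\oplus\f s_{2\alpha}$ be the
nilpotent part of an Iwasawa decomposition of $\f s$.

\begin{lem}[Second Key Lemma]\label{l:key2}
Let $\f w$ be a maximal abelian subalgebra of $\f n$, and let $\ell$ be the
dimension of the subalgebras of type $\eps$ in $\f s$. Then
$\dim\f w\ge\ell$, and the $\ell$-dimensional subspaces $\f v$ of $\f w$
with the following two properties are dense.
\begin{itemize}
\item[\rm(1)] $\f v$ is a limit of subalgebras of type $\eps$.
\item[\rm(2)] If $\f s_{2\alpha}\ne0$, then no nontrivial elliptic element
of the adjoint group of $\f s$ fixes $\f v$ pointwise.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:suff1}]
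Let $\f s=\f g_S$ and $\ell=\ell_\eps(S)$, and choose $\f n$ and $\f w$ so
that $\f u\subseteq\f w$. We may move $H$ inside $S\times\exp\f w$ by
linear automorphisms of $\f w$ close to the identity, for this changes
neither $S$ nor the isomorphism type of $H$, and the set of limits in
question is closed. By (P2) we may thus assume that $\f u$ lies in a
subspace $\f v$ as in Lemma \ref{l:key2}. Let $\f h_j\to\f v$ be of type
$\eps$. A subsequence of the hulls $B_j=\exp(\f h_j)T_S$ of Lemma
\ref{l:cartan} converges to a group $B\subseteq G_ST_S$ with Lie algebra
$\f v\oplus\f t_S$. It has rank $\ell$ and contains $S$, $Z(G_S)$ and $H$.

We claim that $\comp(B)=Z(G_S)T_S$. It suffices to show that any
$c\in\comp(B)\cap G_S$ is central in $G_S$. If $\f s_{2\alpha}\ne0$, this
is property (2). Otherwise the fixed set of $S$ is some $\R H^n$, on which
$c$ preserves the orientation. If $c$ were not central, the compact group
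$S'$ generated topologically by $S$ and $c$ would have a fixed set
$\R H^{n'}$ with $n'\le n-2$. Then $\ell_\eps(S')<\ell=\rk B$, contrary to
Lemma \ref{l:bound}.

Hence $B/HB_0\cong Z(G_S)T_S/ST_S$ is cyclic, which proves \eqref{eq:II}
when $\rk H<\ell$. Let $\rk H=\ell$ and $z\in Z(G_S)$. By (P3), $z=sx$ with
$s\in S$ and $x\in M_S$. The element $x=s^{-1}z$ is central in $M_S$, so it
lies in $T_S$. Thus $B=HB_0$, and \eqref{eq:II} holds again. Now Theorem
\ref{th:suff} applies. For $\eps=1$ the $B_j$ are conjugate to $T_MA$, so
their discrete infinite cyclic subgroups are loxodromic.
\end{proof}

\subsection{Proof of the Second Key Lemma}

In this subsection $M$, $A$ and $N$ refer to the adjoint group of $\f s$.
Let $\mathcal L$ be the set of limits of subalgebras of type $\eps$. It is
closed and invariant under conjugation. Suppose that
$\f t\oplus\f z\in\mathcal L$, where $\f t\subseteq\f m\oplus\f a$ and
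$\f z$ is central in $\f n$, and that $w\in\f n$ satisfies
$[w,[w,\f t]]\subseteq\f z$. Then
\[
\Ad(\exp tw)(\f t\oplus\f z)=\{E+t[w,E]:E\in\f t\}\oplus\f z.
\]
As $\f t$ acts semisimply on $\f n$ and kills $\f z$, we have
$[w,\f t]\cap\f z=0$. Letting $t\to\infty$ we find
\begin{equation}\label{eq:degen}
\{E\in\f t:[w,E]=0\}\oplus[w,\f t]\oplus\f z\ \in\ \mathcal L.
\end{equation}

To get started, let $\f t_M$ be maximal abelian in $\f m$, and suppose that
it kills a nonzero vector $X_0$ of $\f s_\alpha$ or $\f s_{2\alpha}$. Then
$X_0$ and its image under the Cartan involution generate a copy of
$\f{sl}_2(\R)$ commuting with $\f t_M$. In $\f{sl}_2(\R)$ a nilpotent line
is a limit both of elliptic lines and of diagonalizable lines. Hence, for
either value of $\eps$,
\begin{equation}\label{eq:start}
\f t_M\oplus\R X_0\in\mathcal L.
\end{equation}
We now prove (1) for each family. Since $\C H^1$ and $\HH H^1$ are real
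hyperbolic spaces, we may assume $n\ge2$ throughout.

\medskip

\emph{The real case.} Here $\f w=\f n=\R^{n-1}$, and $M=\SO(n-1)$ is
transitive on the subspaces of a given dimension. So it suffices to find
one member of $\mathcal L$ inside $\f n$. If $n=2k+1$, write $\f n=\C^k$
with $\f t_M$ diagonal, and start from $\f t_M$ for $\eps=0$ and from
$\f t_M\oplus\f a$ for $\eps=1$. If $n=2k+2$, write
$\f n=\R X_0\oplus\C^k$ and start from \eqref{eq:start}. In all cases
\eqref{eq:degen} with $w=(1,\dots,1)\in\C^k$ gives a subspace of $\f n$.

\medskip

\emph{The complex and quaternionic cases.} Here $\f s_\alpha=\F^{n-1}$,
$\f s_{2\alpha}=\im\F$ and $[x,y]=\im(x^*y)$. For $\F=\C$ the group $M$
acts as $\mathrm U(n-1)$. For $\F=\HH$ it acts through pairs
$(P,u)\in\mathrm{Sp}(n-1)\times\mathrm{Sp}(1)$, by $x\mapsto Pxu^{-1}$ on
$\f s_\alpha$ and $z\mapsto uzu^{-1}$ on $\f s_{2\alpha}$. We have
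$\f w=V\oplus\im\F$, where $V$ is maximal among the real subspaces on which
$x^*y$ is real. After conjugation by $M$ we have $V=\R^{n-1}$. We take for
$\f t_M$ the diagonal matrices with entries in $\R\mathbf i$, and
$X_0=\mathbf i\in\f s_{2\alpha}$.

If $\F=\C$, then $\dim\f w=\ell$, and \eqref{eq:degen} with
$w=(\mathbf i,\dots,\mathbf i)$ turns \eqref{eq:start} into $\f w$.

If $\F=\HH$, then $\dim\f w=\ell+1$. The hyperplanes $\f v$ for which
$\f z=\f v\cap\im\HH$ has dimension $2$ are dense. Such a $\f v$ is the sum
of $\f z$ and the graph of a linear map $V\to\im\HH$. Every linear map
$V\to\im\HH$ has the form $[y,\cdot\,]$, so $\f v$ is conjugate under $N$
to $V\oplus\f z$. A pair $(u\cdot1,u)$ fixes $V$, and a suitable one takes
$\f z$ to $\R\mathbf i\oplus\R\mathbf k$. Now apply \eqref{eq:degen} to
\eqref{eq:start} with $w=\mathbf j\in\f s_{2\alpha}$. The result is
$\f t'\oplus\R\mathbf i\oplus\R\mathbf k$, where
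$\f t'=\f t_M\cap\f{sp}(n-1)$. Next take
$w=(\mathbf i,\dots,\mathbf i)\in\f s_\alpha$. Then $[w,\f t']=V$ and
$[w,V]=\R\mathbf i$, and \eqref{eq:degen} gives
$V\oplus\R\mathbf i\oplus\R\mathbf k\in\mathcal L$.

\medskip

\emph{The octonionic case.} Here $\ell=4$, and $M=\mathrm{Spin}(7)$ acts on
$\f s_\alpha=\R^8$ and $\f s_{2\alpha}=\R^7$ by the spin and the vector
representation. For suitable invariant scalar products the skew operators
defined by $\langle J_zx,y\rangle=\langle z,[x,y]\rangle$ satisfy
$J_z^2=-|z|^2$; see \cite{CDKR}. For orthonormal $e,f\in\R^7$ there is an
$E_{e,f}\in\f m$ acting on $\R^8$ as $J_eJ_f$ and on $\R^7$ as a nonzero
infinitesimal rotation of the plane $\R e+\R f$.

For a unit vector $v\in\R^8$ the vectors $J_zv$ fill out $v^\perp$, and
$[v,J_zv]=z$. It follows that $\f w=V\oplus\R^7$ with $V=\R v$ for some
such $v$. It also follows, as in the quaternionic case, that a
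$4$-dimensional $\f v\subseteq\f w$ not contained in $\R^7$ is conjugate
under $N$ to $\R v\oplus\f z$, where $\f z=\f v\cap\R^7$ has dimension $3$.

Let $z,z_1,z_2$ be an orthonormal basis of $\f z$. The $4$-dimensional
spaces $\{J_fv:f\perp\f z\}$ and $\{J_zJ_ev:e\perp\f z\}$ both lie in the
$6$-dimensional space $\{v,J_zv\}^\perp$. Hence $J_fv=J_zJ_ev$ for some
unit vectors $e,f\perp\f z$. Then
\[
\langle e,f\rangle=\langle J_ev,J_zJ_ev\rangle=0,\qquad
J_eJ_fv=J_eJ_zJ_ev=J_zv.
\]
Extend $e,f$ to an orthonormal basis $e,f,z_1',z_2'$ of $\f z^\perp$. In
\eqref{eq:start} take $X_0=z$, and let $\f t_M$ be spanned by $E_{e,f}$,
$E_{z_1,z_1'}$ and $E_{z_2,z_2'}$. With $w=z_1'+z_2'$, formula
\eqref{eq:degen} gives $\R E_{e,f}\oplus\f z\in\mathcal L$. Now let
$w=J_zv$. We have
\[
[E_{e,f},w]=J_zJ_eJ_fv=-v,\qquad [w,v]=-z\in\f z.
\]
So \eqref{eq:degen} applies once more and gives
$\R v\oplus\f z\in\mathcal L$.

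\medskip

It remains to prove (2). An elliptic element fixing $\f v$ pointwise fixes
the unique boundary point fixed by $\exp\f v$. It therefore lies in $MAN$
and is conjugate under $N$ to some $x\in M$. As $N$ acts trivially on
$\f n/\f s_{2\alpha}$ and on $\f s_{2\alpha}$, the element $x$ fixes $V$
and $\f v\cap\f s_{2\alpha}$ pointwise. For $\F=\C$ this gives $x=1$. For
$\F=\HH$ it gives $u=\pm1$ and then $P=u\cdot1$, so again $x=1$. For
$\F=\OO$ the stabilizer of $v$ in $\mathrm{Spin}(7)$ is
$G_2=\mathrm{Aut}(\OO)$, acting on $\R^7$ as on $\im\OO$. Thus $x=1$
whenever $\f z$ generates the algebra $\OO$, and this holds for an open
dense set of $3$-dimensional subspaces. The proofs of Lemma \ref{l:key2}
and Theorem \ref{th:suff1} are complete.\qed

\subsection{The classification}

Condition (P3) accounts for Example \ref{e:SL2}. In a group of isometries
it can be omitted.

\begin{lem}\label{l:adjoint}
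If $G$ has trivial center, then {\rm(P1)} implies $Z(G_S)\subseteq SM_S$.
\end{lem}

\begin{proof}
If $G=\SO_0(n,1)$, then $G_S=\SO_0(n',1)$ has trivial center. Otherwise $S$
lies in a compact Cartan subgroup $T$, whose root system $\Phi$ has type
$A_n$, $C_{n+1}$ or $F_4$. The roots of $\f g_S$ form an irreducible closed
subsystem $\Psi$ containing a noncompact root. Their common kernel $D$ in
$T$ contains $S$ and $Z(G_S)$, and $D_0\subseteq M_S$. If
$\Psi=\Phi\cap\R\Psi$, then a base of $\Psi$ extends to a base of $\Phi$,
which is a basis of the character group of $T$. In this case $D$ is
connected and we are done.

By the classification of closed subsystems \cite{BdS}, the only other
possibilities have $\Phi=F_4$ and $\Psi$ of type $A_3$, $D_4$ or $B_4$. The
first two consist of long roots. These are all compact, since the compact
roots form a system $B_4$, and so these two cases do not occur. In the last
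case $D$ has order $2$, and $S\ne\{1\}$ because $\f g_S\ne\f g$. Hence
$S=D$.
\end{proof}

The groups which are not parabolic cause no difficulty. A compact $H$
satisfying \eqref{eq:I} is monothetic if $\eps=0$, and is then covered by
Example \ref{e:HH}. If $\eps=1$ it is trivial, and is the limit of the
groups $\langle g^j\rangle$ for any loxodromic $g$. An axial $H$ has
eigenvalues off the unit circle, so it is not a limit of finite groups. If
it satisfies \eqref{eq:I} with $\eps=1$, then it is infinite cyclic or the
product of $\R$ and a monothetic compact group, and Example \ref{e:HH}
applies again. We have arrived at our second main result.

\begin{thmB}
Let $G$ be a connected simple linear Lie group of real rank one, other than
$\SL_2(\R)$, and let $\eps\in\{0,1\}$. A closed subgroup $H$ belongs to
$\overline{\cZ_\eps(G)}$ if and only if it is abelian, satisfies
$d(\comp(H))\le a(H)+1-\eps$, and one of the following holds:
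\begin{itemize}
\item[\rm(1)] $H$ is compact;
\item[\rm(2)] $H$ is axial and $\eps=1$;
\item[\rm(3)] $H$ is parabolic, its rotational part $S$ lies in a torus of
$G$, and either $\rk H<\ell_\eps(S)$, or else $\rk H=\ell_\eps(S)$ and
$Z(G_S)\subseteq SM_S$.
\end{itemize}
If $G$ has trivial center, the condition $Z(G_S)\subseteq SM_S$ may be
omitted. Every member of $\overline{\cZ_1(G)}$ is a limit of cyclic
loxodromic groups.
\end{thmB}

In complex hyperbolic space all conditions are automatic for torsion-free
discrete abelian groups.

\begin{cor}
A discrete subgroup of $\mathrm{PU}(n,1)$ is a geometric limit of cyclic
loxodromic groups if and only if it is abelian and torsion-free.
\end{cor}

\begin{proof}
The rotational part $S$ of a parabolic group fixes a boundary point, so it
is conjugate to an abelian subgroup of $M=\mathrm U(n-1)$. Hence it lies in
a torus, and its fixed set is some $\C H^{n'}$. Abelian subalgebras of the
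corresponding Heisenberg algebra have dimension at most $n'=\ell_1(S)$.
\end{proof}

Finally, we can say which cusps appear in limits of manifolds without
cusps.

\begin{cor}
Let $G$ have trivial center, and let $P\ne\{1\}$ be a discrete subgroup
whose nontrivial elements are parabolic with a common fixed point $\xi$.
The following are equivalent:
\begin{itemize}
\item[\rm(1)] $P$ is the stabilizer of $\xi$ in a discrete geometric limit
of torsion-free discrete groups without parabolic elements.
\item[\rm(2)] $P$ is abelian, its rotational part $S$ lies in a torus, and
$\rk P\le\ell_1(S)$.
\end{itemize}
\end{cor}

\begin{proof}
Main Theorem B shows that (2) implies (1). Conversely, let
$\Gamma_j\to\Gamma$ be as in (1). As $\Gamma$ is discrete and $G$ has no
small subgroups, some neighborhood of $1$ meets almost all $\Gamma_j$
trivially. Discrete parabolic groups are finitely generated and virtually
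nilpotent \cite{Bow}, so $P$ is finitely presented. Elements of $\Gamma_j$
approximating its generators therefore satisfy its relations for large
$j$, and define homomorphisms $\psi_j\colon P\to\Gamma_j$ converging to the
inclusion. The group $\psi_j(P)$ is nontrivial, discrete, virtually
nilpotent and purely loxodromic, hence infinite cyclic. A subsequence of
these groups converges to an abelian group $P'$ with
$P\subseteq P'\subseteq\Gamma$. Since $P'$ centralizes $P$, it fixes $\xi$.
Thus $P=P'\in\overline{\cZ_1(G)}$, and (2) follows.
\end{proof}

\end{document}
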